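\documentclass[11pt]{amsart}
\usepackage[text={450pt,600pt},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Supp}{\operatorname{Supp}}

\title[Zero-mutable log structures without resolutions]{Zero-Mutable Log Structures without Projective Log Crepant Resolutions}
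\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture of Corti, Gr\"afnitz and Ruddat that every
zero-mutable log structure has a projective log crepant log resolution.
The counterexamples come from infinitely many lattice triangles, for
instance one with edges of lattice lengths $2$, $3$ and $11$, and the
resolution fails to exist for every choice of wall functions.
\end{abstract}

\maketitle

\section{Introduction}

Logarithmic geometry makes it possible to smooth a reducible variety by
treating it as a smooth object. The method goes back to Friedman
\cite{Fri83} and Kawamata--Namikawa \cite{KN94}, and it underlies the
Gross--Siebert programme \cite{GS11}. The log structures which occur in
practice are, however, singular along a subset $Z$ of codimension two.
A \emph{log crepant log resolution} removes these singularities by a
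modification over $Z$ which creates no new irreducible component and
preserves the log canonical class. When it exists, one can study
deformations and curve counts on a log smooth orbifold.

Smoothing theorems are available when the log singularities have toric
local models; see \cite{GS11,FFR21}. Smoothings of toric Fano threefolds
lead to more complicated ones. Corti, Filip and Petracci conjectured
that the smoothing components of an affine Gorenstein toric threefold
correspond to $0$-mutable Laurent polynomials \cite{CFP22}, and Filip
constructed a smoothing from each such polynomial \cite{Fil26}. Corti,
Gr\"afnitz and Ruddat introduced the corresponding log singularities,
the \emph{zero-mutable log structures}, and conjectured that all of them
admit projective log crepant log resolutions \cite{CGR25}. They
constructed resolutions for the $A_n$, Tom and Jerry log structures.
Gr\"afnitz found compatible divisorial extractions, intended as the
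components of such resolutions, for several infinite families
\cite{Gra25}.

We show that the conjecture of \cite{CGR25} is false. Consider a lattice
triangle of normalised area $d$ whose edges have lattice lengths
$\ell_1,\ell_2,\ell_3$, and give each edge the partition with one part.
Theorem~\ref{th main} states that if
\[
\ell_1,\ell_2,\ell_3\geq2
\qquad\text{and}\qquad
\kappa:=\ell_1^2+\ell_2^2+\ell_3^2-d>0,
\]
then no log structure subordinate to this datum has a projective log
crepant log resolution. The datum is zero-mutable whenever $\kappa=2$,
and this gives infinitely many counterexamples; see
Corollary~\ref{cor main}. One of them is the triangle with vertices
$(0,0)$, $(11,0)$ and $(2,12)$.

The theorem applies to all subordinate wall functions and to every
neighbourhood of the singular point. The conjecture therefore cannot be
repaired by a stronger genericity assumption or by shrinking. The result
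does not contradict the smoothing conjecture of \cite{CFP22}, but it
shows that the resolutions proposed as a route to smoothings are not
always available. Our proof uses projectivity, which is part of the
conjecture, and we make no claim about non-projective resolutions.

Here is an outline of the argument. The space $X$ has three toric
components $X_1,X_2,X_3$. They meet in three surfaces, the walls, and
each wall contains one curve of $Z$. Suppose that a resolution
$Y=Y_1\cup Y_2\cup Y_3$ exists. Its log structure imposes a form of
Friedman's $d$-semistability relation on each wall. From this relation we
deduce that an ample class on $Y$ is a combination of the walls, up to a
divisor $G$ which lies over the origin and matches along the walls; see
Proposition~\ref{prop ample}.

The main step is to prove that $G=0$. After a change of coordinates, the
group $\Gm$ acts on the components of $Y$. We order the fixed points by
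the weight of the ample class, as is usual for the decomposition of
Bia{\l}ynicki-Birula \cite{BB73}. A highest fixed point in the support
of $G$ produces an orbit of a special kind, which we call heavy. When
$\kappa>0$, another heavy orbit starts wherever one ends, and so the
weight of the ample class would increase indefinitely.

Once $G=0$, one component of $Y$ is unchanged and a second is the
blow-up of a single curve of $Z$. This blow-up has a singular point of
the form
\[
(xy=z^n+u^{\ell_i})/\mu_n ,
\]
lying on the wall $(z=0)$. For $\ell_i\geq2$ such a point is not allowed
on a log resolution.

Section~\ref{sec prelim} states the conjecture and produces the
zero-mutable triangles. Section~\ref{sec components} describes the
components of a resolution and its ample classes. The torus action is
studied in Section~\ref{sec torus}, and the theorem is proved in
Section~\ref{sec main}.

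\section{Preliminaries}\label{sec prelim}

\subsection{The setup}\label{sub setup}

The ground field is $\CC$. Let $L=\ZZ^2$, with the form
$\{(a,b),(a',b')\}=ab'-a'b$. Following \cite[\S2.1]{CGR25}, a
\emph{log datum} is a finite set of pairs $(e_i,\nu_i)$ with
$\sum e_i=0$. Here $e_i=\ell_iv_i$, the $v_i\in L$ are distinct
primitive vectors, and $\nu_i$ is a partition of the positive integer
$\ell_i$.

\begin{definition}
A log datum $S$ is \emph{triangular} if it has three elements and
$\nu_i=(\ell_i)$ for $i=1,2,3$. In this case we put
\[
d:=|\{e_1,e_2\}|,
\qquad
\kappa:=\ell_1^2+\ell_2^2+\ell_3^2-d.
\]
\end{definition}

We only need the constructions of \cite{CGR25} for triangular data.
Throughout, $i,j,k$ denote indices with $\{i,j,k\}=\{1,2,3\}$. Let
$\sigma_k$ be the cone spanned by $v_i$ and $v_j$, and set
\[
X_k:=\Spec\CC[\sigma_k\cap L][u],
\qquad
x_i:=\chi^{v_i}.
\]
The space $X=X_1\cup X_2\cup X_3$ is obtained by gluing these threefolds
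along the \emph{walls}
\[
D_i:=\Spec\CC[x_i,u]=X_j\cap X_k.
\]
The walls meet in the \emph{joint} $J:=\Spec\CC[u]$, and we write $0$
for the origin of $J$.

Put $n_k:=|\{v_i,v_j\}|=d/(\ell_i\ell_j)$. Then
\begin{equation}\label{eq quotient}
X_k=\Aff^3_{\xi_i,\xi_j,u}/\mu_{n_k},
\qquad
x_i=\xi_i^{n_k},
\qquad
x_j=\xi_j^{n_k},
\end{equation}
where the group acts trivially on $u$ and by faithful characters on
$\xi_i$ and $\xi_j$. The wall $D_i$ is the image of $(\xi_j=0)$. In
particular, on $X_k$ we have
\begin{equation}\label{eq toric divisors}
\dv\chi^{\alpha v_i+\beta v_j}=n_k\beta D_i+n_k\alpha D_j,
\qquad
D_j|_{D_i}=\frac1{n_k}J.
\end{equation}

Choose $m\in L$ such that $\chi^m$ vanishes to order one along
$D_i\subset X_k$. Since $\sum\ell_iv_i=0$, there is an $\alpha\in\QQ$
with
\begin{equation}\label{eq m}
m=\alpha v_i+\frac1{n_k}v_j,
\qquad
-m=\Bigl(\frac{\ell_i^2}{d}-\alpha\Bigr)v_i+\frac1{n_j}v_k.
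\end{equation}
Thus $\chi^{-m}$ vanishes to order one along $D_i\subset X_j$. The open
set $(x_i\neq0)\subset X$ is the hypersurface $(y_+y_-=0)$ in the
variables $y_+,y_-,x_i^{\pm1},u$, where $y_+=\chi^m$ on $X_k$ and
$y_-=\chi^{-m}$ on $X_j$.

A log structure \emph{subordinate to $S$} is given by \emph{wall
functions} $f_i\in\CC[x_i,u]$ such that
\[
f_i(0,u)=u^{\ell_i}
\qquad\text{and}\qquad
Z_i:=(f_i=0)\subset D_i\ \text{ is smooth}.
\]
Let $Z:=Z_1\cup Z_2\cup Z_3$. The resulting log scheme $X^\dagger$ lies
over the standard log point $\CC^\dagger$. On $(x_i\neq0)\setminus Z$,
its log structure is induced by the divisor $(t=0)$ in
\begin{equation}\label{eq wall model}
y_+y_-=t^{\ell_i}f_i;
\end{equation}
see \cite[\S3.1]{CGR25}. The curves $Z_i$ are distinct and meet only at
$0$, so every subordinate log structure is generic in the sense of
\cite[\S2.1]{CGR25}.

\subsection{Mutations of triangular log data}

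For a triangular datum, the mutation of \cite[\S2.2]{CGR25} at $e_i$
takes the following form. It is defined if
\[
\ell_i':=d/\ell_i-\ell_i\geq0.
\]
Each of the other two vectors $e$ is replaced by
$e+\max\{0,\{v_i,e\}\}v_i$ and keeps its partition. The pair
$(e_i,(\ell_i))$ is replaced by $(-\ell_i'v_i,(\ell_i'))$ if
$\ell_i'>0$, and is deleted if $\ell_i'=0$.

A log datum is \emph{zero-mutable} if mutations transform it into a
datum $\{(e,\nu),(-e,\nu)\}$. A \emph{zero-mutable log structure} is a
generic log structure subordinate to such a datum. In \cite{CGR25} all
data are assumed to be \emph{irreducible}, which for a triangular datum
means that $\gcd(\ell_1,\ell_2,\ell_3)=1$.

The next proof is the classical descent for the Markov equation; compare
\cite{HP10,AK16} for its use with lattice triangles.

\begin{proposition}\label{prop markov}
Every triangular log datum with $\kappa=2$ is irreducible and
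zero-mutable. Every mutation of it with $\ell_i'>0$ is again triangular
with $\kappa=2$.
\end{proposition}

\begin{proof}
The square of $\gcd(\ell_1,\ell_2,\ell_3)$ divides $\kappa$, so the
datum is irreducible. We have
\begin{equation}\label{eq exchange}
\ell_i\ell_i'=d-\ell_i^2=\ell_j^2+\ell_k^2-2\geq0,
\end{equation}
and hence all three mutations are defined. If $\ell_i'>0$, the new datum
is triangular, with lengths $\ell_i',\ell_j,\ell_k$ and area
$\ell_i'(\ell_i+\ell_i')$. By \eqref{eq exchange}, it has $\kappa=2$. If
$\ell_i'=0$, then $\ell_j=\ell_k=1$ and the new datum has the form
$\{(e,(1)),(-e,(1))\}$.

It remains to show that $\ell_1'<\ell_1$ when
$\ell_1\geq\ell_2\geq\ell_3$. The numbers $\ell_1$ and $\ell_1'$ are the
roots of
\[
q(T):=T^2-n_3\ell_2T+\ell_2^2+\ell_3^2-2,
\]
and $q(\ell_2)=(2-n_3)\ell_2^2+\ell_3^2-2$. If $n_3\geq3$, then
$q(\ell_2)<0$. If $n_3=2$, then $(\ell_1-\ell_2)^2+\ell_3^2=2$, so
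$\ell_3=1$ and again $q(\ell_2)<0$. In both cases
$\ell_1'<\ell_2<\ell_1$. If $n_3=1$, then
$(\ell_1-\ell_2)^2+\ell_1\ell_2+\ell_3^2=2$, so all lengths are one and
$\ell_1'=0$.
\end{proof}

\begin{example}\label{ex triangle}
The triangle with vertices $(0,0),(11,0),(2,12)$ gives the datum with
\[
e_1=(11,0),\qquad e_2=(-9,12),\qquad e_3=(-2,-12).
\]
Here $(\ell_1,\ell_2,\ell_3)=(11,3,2)$ and $d=132$, so $\kappa=2$.
Mutating at the first, second and third vector in turn, we obtain
\[
\begin{aligned}
\bigl((11,0),(-9,12),(-2,-12)\bigr)
&\longmapsto\bigl((-1,0),(3,12),(-2,-12)\bigr)\\
&\longmapsto\bigl((3,16),(-1,-4),(-2,-12)\bigr)\\
&\longmapsto\bigl((1,4),(-1,-4)\bigr).
\end{aligned}
\]
One subordinate log structure is given by $f_1=x_1+u^{11}$,
$f_2=x_2+u^3$ and $f_3=x_3+u^2$.
\end{example}

\subsection{Log crepant log resolutions}

As usual, log smooth log schemes are fine and saturated.

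\begin{definition}[{\cite[\S2.3]{CGR25}}]\label{def resolution}
A \emph{projective log crepant log resolution} of $X^\dagger$ is a log
scheme $Y^\dagger$ with a projective morphism $\eps\colon Y^\dagger\to
X^\dagger$ satisfying the following conditions.
\begin{enumerate}
\item We have $Y=\bigcup Y_k$, where $Y_k$ is irreducible and maps
birationally to $X_k$.
\item The log scheme $Y^\dagger$ is log smooth over $\CC^\dagger$
outside finitely many points. At these points it is \'etale locally
$(xy=0)\subset\frac1r(1,-1,a,-a)$, with the induced divisorial log
structure.
\item The morphism $\eps$ is an isomorphism of log schemes over
$X\setminus Z$.
\item The log canonical bundle $K_{Y^\dagger/\CC^\dagger}$ is
$\eps$-trivial.
\end{enumerate}
\end{definition}

We do not require $g:=\gcd(a,r)$ to be one in (2). Dividing first by
$\mu_g$ presents such a point as the fibre $(t=0)$ of
$(y_+y_-=t^g)/\mu_{r/g}$, where the group acts on $y_+,y_-,z,z'$ with
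weights $(1,-1,a/g,-a/g)$. Orbifold points are therefore permitted on
all walls, whatever the value of $\ell_i$.

\begin{conjecture}[{Corti--Gr\"afnitz--Ruddat \cite[\S2.3]{CGR25}}]
\label{conj}
Every zero-mutable log structure admits a projective log crepant log
resolution.
\end{conjecture}

We use the language of \cite{KM98} and two standard facts. The first is
the negativity lemma \cite[Lemma~3.39]{KM98}: if a $\QQ$-Cartier divisor
$A$ is exceptional for a proper birational morphism of normal varieties
and $-A$ is relatively nef, then $A$ is effective. In particular $A=0$
if $A$ is relatively numerically trivial.

The second is that a toric variety with its full boundary is log
canonical, and that its lc places, the divisors of log discrepancy zero,
are toric. This applies to $(X_k,D_i+D_j+\dv u)$. Since $(X_k,D_i+D_j)$
is the product of a toric surface pair and a line, its lc centres are
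$D_i$, $D_j$ and $J$.

\section{The components of a log resolution}\label{sec components}

In this section and the next, $S$ is a triangular datum with
$\ell_1,\ell_2,\ell_3\geq2$. We assume that a subordinate log structure
has a projective log crepant log resolution $\eps$ over a Zariski
neighbourhood of $0$, and we shrink this neighbourhood freely. A curve
or a divisor in $Y$ is called \emph{compact} if it is contracted to $0$.
Numerical equivalence over $X$ is denoted by $\equiv$. Put
\[
D_i':=Y_j\cap Y_k,
\qquad
J':=Y_1\cap Y_2\cap Y_3,
\qquad
B_k:=D_i'+D_j'\subset Y_k.
\]

\subsection{Local structure}

\begin{lemma}\label{lem local}
Every closed point $p\in Y$ has one of the following types.
\begin{enumerate}
\item[(I)] The point $p$ is a smooth point of $Y$.
\item[(II)] The point $p$ lies on exactly two components, and \'etale
locally
\[
Y=(y_+y_-=0)\subset\tfrac1r(1,-1,a,-a)_{y_+,y_-,z,z'},
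\qquad \gcd(a,r)=1.
\]
For all but finitely many such points, $r=1$.
\item[(III)] The point $p$ lies on $J'$, and $Y$ with its three
components is \'etale locally isomorphic at $p$ to $X$ at a point of
$J$.
\end{enumerate}
The varieties $Y_k$ and $D_i'$ are normal and $\QQ$-factorial, $D_i'$ is
the strict transform of $D_i$, and $J'\to J$ is an isomorphism.
Moreover,
\begin{equation}\label{eq crepant}
K_{Y_k}+B_k=\eps^*(K_{X_k}+D_i+D_j).
\end{equation}
\end{lemma}

\begin{proof}
Let $p$ be a log smooth point. By Kato's chart criterion
\cite[Theorem~3.5]{Kat89}, an \'etale neighbourhood of $p$ has a strict
smooth morphism to $\Spec\CC[Q]/(\chi^\rho)$ taking $p$ to the origin.
Here $Q$ is a sharp toric monoid and $\rho\neq0$. Thus the normalisation
of each branch is a toric variety up to a smooth factor, and the log
canonical bundle pulls back to its canonical class plus its reduced
toric boundary. At the remaining points of $Y$, the same description
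holds on a cyclic cover which is \'etale in codimension one.

Hence the normalisation $Y_k^\nu$ carries a reduced boundary $B_k^\nu$
with $K_{Y_k^\nu}+B_k^\nu\equiv0$ and $\eps_*B_k^\nu=D_i+D_j$. The
negativity lemma gives
\[
K_{Y_k^\nu}+B_k^\nu=\eps^*(K_{X_k}+D_i+D_j).
\]
Consequently, every lc centre of $(Y_k^\nu,B_k^\nu)$ dominates $D_i$,
$D_j$ or $J$.

For $p$ log smooth, let $T$ be the component through $p$ of the fibre of
the chart over the origin. If $Q$ has rank one, then $T$ is open.
Otherwise $T$ is an lc centre of each branch through $p$. In either case
$T$ dominates a component, a wall or the joint of $X$. A general point
of $T$ therefore lies over $X\setminus Z$, where $\eps$ is an
isomorphism. The local structure of $Y^\dagger$ and the set of branches
are constant along $T$, so $p$ has one of the three types. At one of the
remaining points, the double surface is an lc centre. It dominates a
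wall, and the point has type (II).

The local descriptions show that $Y_k$ and $D_i'$ are normal with
quotient singularities, that $J'$ is smooth, and that $B_k^\nu=B_k$.
Each component of $D_i'$ or $J'$ dominates $D_i$ or $J$, respectively,
and so it is the strict transform.
\end{proof}

Write $o$ for the point of $J'$ over $0$. It follows from
\eqref{eq crepant} that $(Y_k,B_k+\dv u)$ is log canonical and that its
lc places are toric divisors over $X_k$. Also
$D_j'|_{D_i'}=\frac1{n_k}J'$ on $Y_k$.

\subsection{The relation along a wall}

The following is the form that $d$-semistability \cite{Fri83} takes in
our setting.

\begin{lemma}\label{lem wall}
Let $m$ be as in \eqref{eq m}. Then, as $\QQ$-divisors on $D_i'$,
\begin{equation}\label{eq wall}
\bigl(\dv_{Y_k}\chi^m-D_i'\bigr)\big|_{D_i'}
+\bigl(\dv_{Y_j}\chi^{-m}-D_i'\bigr)\big|_{D_i'}
=\dv_{D_i'}f_i+\frac{\ell_i^2}{d}J'.
\end{equation}
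In particular, every compact curve $\Gamma\subset D_i'$ satisfies
\begin{equation}\label{eq triple point}
(D_i'\cdot\Gamma)_{Y_k}+(D_i'\cdot\Gamma)_{Y_j}
+\frac{\ell_i^2}{d}(J'\cdot\Gamma)_{D_i'}=0.
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $J'$ can be computed on $X$. By
\eqref{eq toric divisors} and \eqref{eq m}, on the left-hand side it is
$\alpha+(\ell_i^2/d-\alpha)$, as required.

Now remove $J'$ and the finitely many points at which $Y^\dagger$ is not
log smooth. Along the rest of $D_i'$, the ghost monoid is that of the
toric surface $(y_+y_-=t^{\ell_i})$. Locally, choose sections $s_+,s_-$
of the log structure which lift the classes of $y_+,y_-$ and satisfy
$s_+s_-=t^{\ell_i}$. Their images in $\mathcal O_Y$ restrict to
equations of $D_i'$ in $Y_k$ and in $Y_j$. They therefore give a
generator
\[
s_+\otimes s_-\in N^\vee_{D_i'/Y_k}\otimes N^\vee_{D_i'/Y_j}.
\]
Any other choice multiplies $s_+$ by a unit and $s_-$ by its inverse, so
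these generators glue. By \eqref{eq wall model}, over $X\setminus Z$ the
generator is $f_i^{-1}\chi^m\otimes\chi^{-m}$. Hence the rational
section $\chi^m\otimes\chi^{-m}$ has divisor $\dv f_i$ away from $J'$.
This proves \eqref{eq wall}. Intersecting with $\Gamma$ gives
\eqref{eq triple point}.
\end{proof}

\begin{lemma}\label{lem divisors}
The exceptional prime divisors of the morphisms $Y_k\to X_k$ have the
following properties.
\begin{enumerate}
\item Exactly one of $Y_j$ and $Y_k$ contains an exceptional prime
divisor with image $Z_i$. This divisor $E_i$ is unique, and over the
generic point of $Z_i$ it is the exceptional divisor of the ordinary
blow-up.
\item Every other exceptional prime divisor is compact. It is a
component of $\dv u$ of multiplicity one, and its valuation is toric.
\item Two distinct compact prime divisors of $Y_k$ have no curve of
$D_i'$ in common.
\end{enumerate}
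\end{lemma}

\begin{proof}
Over the local ring of $X_k$ at the generic point of $Z_i$, the morphism
$\eps$ is a proper birational morphism of regular surfaces. It is
therefore a sequence of blow-ups of closed points. By
\eqref{eq crepant}, each exceptional divisor has log discrepancy one, so
each centre lies on the strict transform of $D_i$. Each such blow-up
increases by one the coefficient of the strict transform of $Z_i$ in
$(\eps^*D_i-D_i')|_{D_i'}$. The same holds for $X_j$. By
\eqref{eq wall}, the total number of blow-ups on the two sides is one,
which proves (1).

After shrinking, any other exceptional prime divisor $F$ is compact, so
$u$ vanishes on $F$. Since $(Y_k,B_k+\dv u)$ is log canonical, $u$
vanishes to order one and $F$ is an lc place. This proves (2). Finally,
$Y_k$ is smooth at the generic point of a compact curve, and at most two
boundary components of coefficient one pass through that point. This
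proves (3).
\end{proof}

\subsection{Ample classes}

Fix an $\eps$-ample line bundle $\Theta$ on $Y$. As $X_k$ is
$\QQ$-factorial, there is an exceptional $\QQ$-divisor $A_k$ on $Y_k$
with
\[
\Theta|_{Y_k}\equiv-A_k.
\]
It is effective by the negativity lemma. Its support contains every
contracted curve, and hence every exceptional divisor. Let $b_k$ be the
coefficient of $o$ in $A_k|_{J'}$, and define
\begin{equation}\label{eq L}
\Lambda_k:=\frac{b_k-b_j}{\ell_i}D_i'+\frac{b_k-b_i}{\ell_j}D_j',
\qquad
G_k:=A_k+\Lambda_k-\eps^*\eps_*\Lambda_k.
\end{equation}
Then $G_k$ is exceptional and $\Theta|_{Y_k}\equiv\Lambda_k-G_k$.

\begin{proposition}\label{prop ample}
The numbers $b_1,b_2,b_3$ are distinct, and $E_i\subset Y_k$ if and only
if $b_k>b_j$. We have
\begin{equation}\label{eq A}
A_k|_{D_i'}-A_j|_{D_i'}=\frac{b_k-b_j}{\ell_i}\dv f_i.
\end{equation}
The divisors $G_k$ have compact support, and
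$G_j|_{D_i'}=G_k|_{D_i'}$.
\end{proposition}

\begin{proof}
Suppose that $E_i\subset Y_k$, and let $\beta>0$ be its coefficient in
$A_k$. The divisor
\[
A_k|_{D_i'}-A_j|_{D_i'}-\beta\dv f_i
\]
is exceptional over $D_i$. It is numerically trivial because
$-A_k|_{D_i'}$ and $-A_j|_{D_i'}$ both represent $\Theta|_{D_i'}$. Hence
it is zero. Restricting to $J'$, where $f_i=u^{\ell_i}$, gives
$b_k-b_j=\beta\ell_i>0$. This proves the first assertion and
\eqref{eq A}. The coefficient of $E_i$ in $\eps^*\eps_*\Lambda_k$ is
$(b_k-b_j)/\ell_i=\beta$, so $E_i$ does not occur in $G_k$.

Let $\Gamma\subset D_i'$ be a compact curve. Since
$D_j'|_{D_i'}=(\ell_i\ell_j/d)J'$, we have
\[
\Lambda_k\cdot\Gamma
=\frac{b_k-b_j}{\ell_i}(D_i'\cdot\Gamma)_{Y_k}
+\frac{(b_k-b_i)\ell_i}{d}(J'\cdot\Gamma)_{D_i'}.
\]
Subtract the same formula with $j$ and $k$ interchanged. The result is
$(b_k-b_j)/\ell_i$ times the left-hand side of \eqref{eq triple point},
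so $\Lambda_k\cdot\Gamma=\Lambda_j\cdot\Gamma$. Thus
$G_k|_{D_i'}-G_j|_{D_i'}$ is exceptional and numerically trivial, and it
vanishes.
\end{proof}

\section{A torus action on the resolution}\label{sec torus}

In this section we assume in addition that $\kappa>0$, and we prove that
the divisors $G_k$ are zero.

\subsection{Construction of the action}

Grade the coordinate ring of $X_k$ by the positive rational weights
determined by
\[
\wt(u)=1,
\qquad
\wt(\chi^{\alpha v_i+\beta v_j})=\alpha\ell_i+\beta\ell_j.
\]
After clearing denominators, these gradings define actions of $\Gm$
which agree on the walls. We keep the normalisation $\wt(u)=1$. By
\eqref{eq m},
\begin{equation}\label{eq weight m}
\wt(\chi^m|_{X_k})+\wt(\chi^{-m}|_{X_j})
=\frac{\ell_i}{d}(\ell_1^2+\ell_2^2+\ell_3^2)
=\ell_i+\frac{\ell_i\kappa}{d}.
\end{equation}

\begin{lemma}\label{lem action}
There are analytic changes of coordinates on the germs $(X_k,0)$,
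agreeing on the walls, which fix $u$, multiply each $\chi^m$ by a unit,
and give
\[
f_i=x_i+u^{\ell_i}.
\]
In these coordinates, $Y_k\to X_k$ agrees near $0$ with the blow-up of a
homogeneous ideal cosupported on $Z$.
\end{lemma}

\begin{proof}
Write $f_i=u^{\ell_i}+x_ig_i(x_i,u)$. Since $Z_i$ is smooth and
$\ell_i\geq2$, we have $g_i(0)\neq0$. Choose a holomorphic logarithm of
each $g_i$, and on $X_k$ put
\[
\widetilde\chi^{\,\alpha v_i+\beta v_j}
:=g_i^\alpha g_j^\beta\,\chi^{\alpha v_i+\beta v_j}.
\]
Together with $u\mapsto u$, this defines an endomorphism of the analytic
local ring. It is invertible on the cotangent space, so it is an
automorphism. On $D_i$ it is $x_i\mapsto x_ig_i$ from both sides, and
$f_i=\widetilde x_i+u^{\ell_i}$.

For sufficiently divisible $N$, the variety $Y_k$ is the blow-up of the
ideal $\eps_*\mathcal O_{Y_k}(-NA_k)$. This ideal is an intersection of
valuation ideals of exceptional divisors. By Lemma~\ref{lem divisors},
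each of them is a monomial ideal or a symbolic power of the ideal of a
curve $Z_i$. The change of coordinates does not alter monomial ideals,
and it makes the ideals of the $Z_i$ homogeneous.
\end{proof}

From now on we use these coordinates and replace each $Y_k$ by the
equivariant blow-up. The analytic germ along $\eps^{-1}(0)$ is
unchanged, so the conclusions of Section~\ref{sec components} remain
valid there. The two actions on $D_i'$ agree, since both lift the action
on $D_i$. All fixed points lie over $0$.

\subsection{Weights at the fixed points}

By Lemma~\ref{lem local}, the germ of $Y_k$ at a fixed point $p$ has a
smooth cyclic cover which is \'etale in codimension one. We call it the
\emph{chart} of $Y_k$ at $p$. The action lifts to the chart after
passing to a finite cover of $\Gm$, and it commutes with the cyclic
group. Linearising both actions, we obtain homogeneous analytic
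coordinates in which the walls through $p$ are coordinate planes. Their
weights are the \emph{weights of the chart}.

For an invariant $\QQ$-Cartier divisor $A$, let $\wt_p(A)$ be the weight
of a homogeneous local equation at $p$, extended linearly to
$\QQ$-divisors. This number is compatible with restriction to invariant
subvarieties, and $\wt_p(\dv g)=\wt(g)$ for a homogeneous rational
function $g$.

By an \emph{orbit} we mean a one-dimensional orbit $O$. Its coordinate
ring is $\CC[s^{\pm1}]$, where $s$ has a positive weight $w(O)$. The
orbit \emph{starts} at its limit for $s\to0$. If $O$ lies over $0$, it
also \emph{ends} at its limit for $s\to\infty$. If it starts at $p$ and
ends at $q$, then
\begin{equation}\label{eq degree}
w(O)\,(A\cdot\overline O)=\wt_p(A)-\wt_q(A),
\end{equation}
as one sees on the normalisation $\mathbb P^1$ of $\overline O$. A
homogeneous function which vanishes at $q$, but not identically on $O$,
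restricts to a multiple of a negative power of $s$. Its weight is
therefore at most $-w(O)$.

\begin{lemma}\label{lem weights}
Let $p$ be a fixed point.
\begin{enumerate}
\item If $p$ has type \textup{(I)}, then the three weights at $p$ have
sum one.
\item If $p\in D_i'$ has type \textup{(II)}, then
$\wt(y_+)+\wt(y_-)=\ell_i\kappa/d>0$.
\item If $p$ has type \textup{(II)} or \textup{(III)}, then the chart of
some component through $p$ has at least two positive weights.
\item The number $\varphi(p):=\wt_p(A_k)-b_k$ does not depend on the
component $Y_k$ through $p$. The function $\varphi$ is locally constant
on the fixed locus and takes finitely many values. If an orbit starts at
$p$ and ends at $q$, then $\varphi(p)<\varphi(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form
\[
\omega:=\frac{dx_i}{x_i}\wedge\frac{dx_j}{x_j}\wedge du
\]
has weight one. By \eqref{eq crepant}, it generates
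$\mathcal O(K_{Y_k}+B_k)$. At a point of type (I), it is a unit times
the product of the differentials of the coordinates. A homogeneous unit
has weight zero, which proves (1).

For $p\in D_i'$, take weights in \eqref{eq wall} and use
\eqref{eq weight m}. This gives
\begin{equation}\label{eq weight wall}
\wt_p(D_i'\subset Y_k)+\wt_p(D_i'\subset Y_j)
+\frac{\ell_i^2}{d}\wt_p(J'\subset D_i')=\frac{\ell_i\kappa}{d}>0.
\end{equation}
At a point of type (II) the third term is zero, which proves (2). At
such a point $\omega$ is a unit times $d\log y_\pm\wedge dz\wedge dz'$
on the two charts, so $\wt(z)+\wt(z')=1$ on each of them. Together with
(2), this proves (3) for type (II).

If $p=o$, then
$\wt_p(J'\subset D_i')=n_k\wt_p(D_j'\subset Y_k)$. By
\eqref{eq weight wall}, the equation of some wall in some component has
positive weight. In the same chart the coordinate along $J'$ has weight
one. This completes the proof of (3).

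Since $\wt(f_i)=\ell_i$, equation \eqref{eq A} shows that $\varphi$ is
well defined. It is locally constant on a projective set, so it takes
finitely many values. The last assertion follows from \eqref{eq degree},
because $A_k\cdot\overline O<0$.
\end{proof}

\subsection{Heavy orbits}

\begin{definition}
An orbit $O\subset Y_k\setminus B_k$ is \emph{heavy} if $w(O)\geq1$ and
both $u$ and $du\in\Omega^1_{Y_k}$ vanish at every point of $O$.
\end{definition}

\begin{lemma}\label{lem heavy}
There are no heavy orbits.
\end{lemma}

\begin{proof}
We have $Z\cap(u=0)=\{0\}$, and $du$ does not vanish on
$X_k\setminus J$. Hence a heavy orbit $O$ lies over $0$, and it ends at
a fixed point $q$. We show that another heavy orbit starts at $q$.
Repeating this step gives infinitely many values of $\varphi$, contrary
to Lemma~\ref{lem weights}(4).

By continuity, $du$ vanishes at the centre of the chart of $Y_k$ at $q$.
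Since $u$ is a coordinate on $J'$, the point $q$ does not have type
(III).

\smallskip
\noindent\emph{The point $q$ has type \textup{(I)}.}
Let $z_1,z_2,z_3$ be homogeneous coordinates, with weights
$w_1,w_2,w_3$. Number them so that $z_1$ does not vanish identically on
$O$ and $w_2\geq w_3$. Then
\[
w_1\leq-1,
\qquad
w_2+w_3=1-w_1\geq2,
\qquad
w_2\geq1.
\]
The $z_2$-axis gives a heavy orbit starting at $q$, unless the expansion
of $u$ contains a monomial $z_2^e$, $z_2^ez_3$ or $z_2^ez_1$. The
function $u$ has weight one and no linear terms. This excludes the first
two kinds, whose nonlinear members have weight at least two. For the
third kind we have $e\geq1$ and $ew_2+w_1=1$, so $w_3=(e-1)w_2$. Thus
$e=1$ or $e=2$.

If $e=1$, then $w_1$ is the only negative weight, and $O$ is locally the
$z_1$-axis. The monomial $z_1z_2$ would then make $du$ nonzero on $O$,
so it does not occur. If $e=2$, then $w_2=w_3$. The terms of $u$ which
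are linear in $z_1$ have the form $z_1Q(z_2,z_3)$, where $Q$ is a
quadratic form. After a linear change of $z_2$ and $z_3$, we may assume
that $Q$ vanishes on the $z_2$-axis. In both cases that axis gives a
heavy orbit.

\smallskip
\noindent\emph{The point $q$ has type \textup{(II)}.}
Let $y_+$ be the equation of the wall in the chart of the component
containing $O$, and let $y_-$ be its equation in the other chart. The
function $y_+^r$ descends to $Y_k$ and does not vanish identically on
$O$. Hence $r\wt(y_+)\leq-1$, and Lemma~\ref{lem weights}(2) gives
\begin{equation}\label{eq outgoing}
r\wt(y_-)>1.
\end{equation}

Let $\widetilde D$ be the preimage of the wall in either chart. The pair
$(\widetilde D,\dv u)$ is log canonical by adjunction, and
$u|_{\widetilde D}$ has a critical point at the origin. A singular log
canonical plane curve is a node, so this critical point is
nondegenerate. In the second chart, with coordinates $y_-,z,z'$, the
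equations
\[
\frac{\partial u}{\partial z}=\frac{\partial u}{\partial z'}=0
\]
therefore define a smooth curve $\Gamma$ with coordinate $y_-$. It is
invariant under both groups. The restriction $u|_\Gamma$ is a power
series in $y_-^r$ of weight one, so it is zero by \eqref{eq outgoing}.
Thus $du$ vanishes on the tangent direction of $\Gamma$ as well as on
$\partial/\partial z$ and $\partial/\partial z'$, and so $du=0$ along
$\Gamma$. The image of $\Gamma$ has coordinate $y_-^r$. By
\eqref{eq outgoing}, it gives a heavy orbit starting at $q$.
\end{proof}

\begin{proposition}\label{prop vanishing}
We have $G_1=G_2=G_3=0$.
\end{proposition}

\begin{proof}
Suppose that the invariant projective set $W:=\bigcup_k\Supp G_k$ is
nonempty. Call a fixed point of $W$ \emph{maximal} if it maximises
$\varphi$ among the fixed points of $W$. By Lemma~\ref{lem weights}(4),
no orbit contained in $W$ starts at a maximal point.

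We first show that a maximal point $p$ has type (I). Suppose that
$p\in\Supp G_k\cap D_i'$. A component of $G_k$ through $p$ is
$\QQ$-Cartier, so it meets $D_i'$ in a curve through $p$. By
Lemma~\ref{lem divisors}(3), this curve has nonzero coefficient in
$G_k|_{D_i'}=G_j|_{D_i'}$. Hence $p\in\Supp G_j$. It follows that $W$
contains a divisor through $p$ in every component of $Y$ through $p$.

By Lemma~\ref{lem weights}(3), in one of the charts at $p$ the axes of
positive weight span a subspace of dimension at least two. The preimage
of $W$ meets this subspace in a set of positive dimension. Hence $W$
contains an orbit starting at $p$, which is a contradiction.

Now let $p\in Y_k\setminus B_k$ be maximal, with homogeneous coordinates
$z_1,z_2,z_3$. The same dimension argument shows that at most one weight
is positive. By Lemma~\ref{lem weights}(1), we may assume that
\[
w_2,w_3\leq0,
\qquad
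w_1=1-w_2-w_3\geq1.
\]
Every homogeneous function of positive weight is then divisible by
$z_1$. A homogeneous local equation of $W$ does not vanish on the
$z_1$-axis, so it has positive weight. Therefore $(z_1=0)\subset W$ near
$p$. Likewise $u=z_1\psi$, where $\psi$ has weight $w_2+w_3\leq0$. There
are two cases.
\begin{enumerate}
\item[(a)] If $\psi(p)\neq0$, then $w_2=w_3=0$. The divisor $(u=0)$ is
smooth at $p$, and near $p$ it is pointwise fixed and contained in $W$.
\item[(b)] If $\psi(p)=0$, then $\psi$ vanishes on the $z_1$-axis
because its weight is not positive. By Lemma~\ref{lem heavy}, $du$ does
not vanish on this axis. After exchanging $z_2$ and $z_3$ if necessary,
$\psi$ thus contains a monomial $z_1^ez_2$. Comparing weights gives
$ew_1=w_3$, so $e=0$ and $w_3=0$. Hence $(u=0)$ has two smooth
transverse branches at $p$. Their intersection is pointwise fixed and
contained in $W$.
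\end{enumerate}

If case (b) occurs at some maximal point, let $\Phi$ be the irreducible
double curve of $(u=0)$ through that point. Otherwise let $\Phi$ be the
component of $(u=0)$ through any maximal point. In both cases $\Phi$ is
a pointwise fixed projective variety of positive dimension contained in
$W$. Since $\varphi$ is constant on $\Phi$, all its points are maximal.
They are all of kind (b) if $\Phi$ is a curve, and all of kind (a) if
$\Phi$ is a surface.

It follows that $\Phi$ is smooth. The iterated Poincar\'e residue of
$\omega/u$, which is defined up to sign, is regular and nowhere zero on
$\Phi$. Hence $2K_\Phi\sim0$. On the other hand, $\Phi$ is an lc centre
of $(Y_k,B_k+\dv u)$. It is therefore dominated by a toric divisor over
$X_k$, and so it is unirational. This is impossible.
\end{proof}

\section{Non-existence of projective log crepant log resolutions}
\label{sec main}

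We need one explicit computation, the extraction of a single curve.

\begin{lemma}\label{lem extraction}
Let $f_i=x_i+u^{\ell_i}$, and let $V\to X_k$ be a projective birational
morphism from a normal variety. Suppose that its only exceptional prime
divisor $E$ is generically that of the blow-up of $Z_i$, and that $-E$
is $\QQ$-Cartier and relatively ample. Let $D_i^V$ and $D_j^V$ be the
strict transforms of the walls. Then there is a point of
$D_j^V\setminus D_i^V$ at which the index-one cover of $D_j^V$ is
\begin{equation}\label{eq cover}
\bigl(\xi_j\zeta=\xi_i^{n_k}+u^{\ell_i}\bigr)
\subset\Aff^4_{\xi_i,\xi_j,\zeta,u}.
\end{equation}
The preimage of $D_j^V$ in this cover is the surface
$(\xi_j\zeta=u^{\ell_i})$.
\end{lemma}

\begin{proof}
In the cover \eqref{eq quotient}, blow up the ideal
$(\xi_j,\ \xi_i^{n_k}+u^{\ell_i})$ of the reduced preimage of $Z_i$. One
chart of the blow-up is smooth and the other is \eqref{eq cover}, so the
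blow-up is normal. Its quotient by $\mu_{n_k}$ has the single
exceptional divisor $E$, and $-E$ is relatively ample. This quotient and
$V$ are both the Proj of the symbolic Rees algebra of $Z_i$, so they are
isomorphic.

The chart \eqref{eq cover} does not meet the preimage of $D_i^V$, and
the preimage of $D_j^V$ in it is $(\xi_i=0)$. The group acts by faithful
characters on $\xi_i$, $\xi_j$ and $\zeta$. It thus fixes the origin and
acts freely on the rest of the chart. Since the equation $\xi_i$ has a
faithful character, the chart is the index-one cover of $D_j^V$ at the
image of the origin.
\end{proof}

\begin{example}
For the datum of Example~\ref{ex triangle} we have
$(n_1,n_2,n_3)=(22,6,4)$. The six extractions of a single curve contain
the points $(xy=z^n+u^\ell)/\mu_n$ with
\[
(n,\ell)=(22,3),\ (22,2),\ (6,11),\ (6,2),\ (4,11),\ (4,3).
\]
The proof below shows that a projective resolution would contain one of
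them. Which one is determined by the order of $b_1,b_2,b_3$.
\end{example}

\begin{theorem}\label{th main}
Let $S$ be a triangular log datum with $\ell_1,\ell_2,\ell_3\geq2$ and
$\kappa>0$, and let $X^\dagger$ be given by any log structure
subordinate to $S$. Then no Zariski neighbourhood of $0$ in $X^\dagger$
admits a projective log crepant log resolution.
\end{theorem}

\begin{proof}
Suppose that a resolution exists. By Proposition~\ref{prop ample}, we
may relabel so that $b_1<b_2<b_3$. By Proposition~\ref{prop vanishing}
and \eqref{eq L},
\[
A_k=\eps^*\eps_*\Lambda_k-\Lambda_k,
\qquad
\Theta|_{Y_k}\equiv\Lambda_k.
\]

Both coefficients of $\Lambda_1$ are negative, so $A_1\leq0$. Since
$A_1$ is effective, it is zero. Thus $Y_1\to X_1$ contracts no curve and
is an isomorphism. In particular, the wall $D_3'=Y_1\cap Y_2$ contains
no compact curve.

On the second component we have
\[
\Theta|_{Y_2}\equiv
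\frac{b_2-b_1}{\ell_3}D_3'-\frac{b_3-b_2}{\ell_1}D_1'.
\]
Suppose that $F\subset Y_2$ is a compact prime divisor. If it met the
$\QQ$-Cartier divisor $D_3'$, the intersection would contain a compact
curve. Hence $F\cap D_3'=\emptyset$. Every curve $\Gamma\subset F$ not
contained in $D_1'$ then satisfies
\[
\Theta\cdot\Gamma=-\frac{b_3-b_2}{\ell_1}(D_1'\cdot\Gamma)\leq0,
\]
which contradicts ampleness. So $Y_2$ contains no compact divisor.

By Proposition~\ref{prop ample}, we have $E_3\subset Y_2$ and
$E_1\subset Y_3$. Therefore $E_3$ is the only exceptional prime divisor
of $Y_2\to X_2$. The divisor $A_2$ is a positive multiple of $E_3$, so
$-E_3$ is relatively ample. Lemma~\ref{lem extraction} now gives a point
$p\in D_1'\setminus D_3'$ such that the preimage of $D_1'$ in its
index-one cover at $p$ is
\[
(\xi_1\zeta=u^{\ell_3}).
\]
This surface is singular because $\ell_3\geq2$.

However, $p$ has type (II). By Lemma~\ref{lem local}, the pair
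$(Y_2,D_1')$ is locally $(\Aff^3,(y_+=0))/\mu_r$, with weights
$(1,a,-a)$ and $\gcd(a,r)=1$. The index-one cover of $D_1'$ is then
$\Aff^3$, and the preimage of $D_1'$ is a plane. This is a
contradiction.
\end{proof}

\begin{corollary}\label{cor main}
Conjecture~\ref{conj} is false. More precisely, there are irreducible
zero-mutable triangular log data, with $\min\ell_i$ arbitrarily large,
for which no subordinate log structure admits a projective log crepant
log resolution.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop markov} and Theorem~\ref{th main}, every
triangular datum with $\kappa=2$ and $\ell_1\geq\ell_2\geq\ell_3\geq2$
is a counterexample. Example~\ref{ex triangle} provides one. Mutating
such a datum at $e_3$ gives another, since
\[
\ell_3'=\frac{\ell_1^2+\ell_2^2-2}{\ell_3}>\ell_1
\]
by \eqref{eq exchange}. Repeated mutation at the shortest edge makes all
three lengths arbitrarily large.
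\end{proof}

\end{document}
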